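\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Frozen Brownian Motion and the Scaling Limit of Frozen Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a population of random walks on $\Z^d$ whose outermost fraction $\alpha$ is not allowed to move. For the deterministic version of this model on $\Z$, Florescu, Ganguly, Peres and Spencer conjectured that the boundary and the mass distribution converge under diffusive scaling. We prove both conjectures and their analogues in every dimension. The same limit holds for $n$ particles when $n$ and the time $t$ tend to infinity at arbitrary relative speed.

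We then locate the boundary. In the deterministic model it stays within a bounded distance of $q\sqrt t$, for an explicit constant $q$. With $n$ particles the error is of order at most $1+\sqrt{t/n}$, and it is asymptotically Gaussian on the scale $\sqrt{t/n}$ when $1\ll n\ll t$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{frozen random walk}: $n$ particles start at the origin, and at each time the most extreme ones are held in place while the others take a step of simple random walk. The problem is to describe the population after a long time.

The meaning of ``most extreme'' is given by a set $G$ of functions and a quota $a$. Fix $\alpha\in(0,1)$. We treat two rules together.
\begin{itemize}
\item The \emph{two-sided rule} on $\Z$ has $G=\{x\mapsto x,\ x\mapsto -x\}$ and $a=\alpha/2$.
\item The \emph{radial rule} on $\Z^d$, $d\ge1$, has $G=\{x\mapsto|x|\}$ and $a=\alpha$.
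\end{itemize}
Let $a_n=\lfloor an\rfloor/n$, which we assume to be positive, and let $a_\infty=a$. Given the distribution $\mu_t$ of the population at time $t\in\{0,1,\dots\}$, with $\mu_0=\delta_0$, define the \emph{boundaries}
\[
\beta^g_t=\max\{r:\mu_t(g\ge r)\ge a_n\},\qquad g\in G .
\]
We split $\mu_t=\nu_t+\sum_g f^g_t$ into a free part and frozen parts. Here $f_t^g$ has mass $a_n$ and is carried by $\{g\ge\beta^g_t\}$, while $\mu_t-f^g_t$ is carried by $\{g\le\beta^g_t\}$. Ties may be broken in any way that does not look into the future.

For finite $n$, the measure $\mu_t$ is the empirical measure of the particles, the $f^g_t$ correspond to disjoint groups of $\lfloor an\rfloor$ particles, and the remaining particles jump independently. For $n=\infty$ the evolution is deterministic,
\begin{equation}\label{FBD}\tag{{\sf FBD}}
\mu_{t+1}=\nu_tP+\sum_{g\in G}f^g_t ,
\end{equation}
where $P$ is the transition operator of simple random walk. This is called \emph{frozen-boundary diffusion}.

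Both models were introduced, with the two-sided rule, by Florescu, Ganguly, Peres and Spencer \cite{FGPS}. They belong to a family of systems governed by Stefan type free boundary problems, which includes internal DLA \cite{GQ}, the Atlas model \cite{CDSS} and Brownian particles pushing a massive barrier \cite{Ba}. Fluctuations of rank-based diffusions with non-degenerate volatility were found in \cite{KS}. In the present model the volatility is discontinuous in the rank and vanishes for a positive fraction of the particles.

\subsubsection*{Summary of Known Results}
Let $q>0$ be the unique solution of
\begin{equation}\label{eq:q}
d\,q^2\int_0^1\rho^{d-1}e^{dq^2(1-\rho^2)/2}\di\rho=\frac{1-\alpha}{\alpha}.
\end{equation}
For instance, $q=\sqrt{\log(1/\alpha)}$ when $d=2$. Put $B=\{|x|\le q\}$ and $w(x)=e^{-d|x|^2/2}$. Let $\nu^*$ be the measure of mass $1-\alpha$ on $B$ with density proportional to $w$, and set
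\[
\mu^*=\nu^*+\alpha\,\mathrm{Unif}(\partial B).
\]

For \eqref{FBD} with the two-sided rule, it is shown in \cite{FGPS} that the boundary is of order $\sqrt t$. Conjectures 1 and 2 of that paper assert that $\beta_t/\sqrt t$ and $\mu_t(\sqrt t\,\cdot)$ converge. Its main result is conditional: the two conjectures are equivalent, and if they hold then the limits are $q$ and $\mu^*$. The authors also predict a rotationally symmetric limit in higher dimensions, and they point out that the joint limit $n,t\to\infty$ needs control of the fluctuations. We are not aware of a later solution of these problems.

In dimension one, the distribution function of \eqref{FBD} obeys a monotone difference scheme for a Stefan problem, of the kind studied in \cite{EK}. This suggests another route to the two conjectures themselves. That description is lost when $d\ge2$ or $n<\infty$, and we do not use it.

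\subsubsection*{Main Results}
The following theorems hold for both rules and for each $g\in G$. The first contains the two conjectures as the case $d=1$, $n=\infty$.

\begin{theorem}\label{thm:limit}
Let $n$ and $t$ tend to infinity in any manner, where $n=\infty$ is allowed. Then
\[
\beta^g_t/\sqrt t\to q,\qquad \mu_t(\sqrt t\,\cdot)\Rightarrow\mu^*,\qquad \nu_t(\sqrt t\,\cdot)\Rightarrow\nu^* .
\]
For finite $n$ the convergence is in probability.
\end{theorem}

\begin{theorem}\label{thm:sharp}\hfill
\begin{enumerate}[(i)]
\item For $n=\infty$ there is $C=C(d,\alpha)$ such that $|\beta^g_t-q\sqrt t|\le C$ for all $t$.
\item For every $\varepsilon>0$ there is $C=C(d,\alpha,\varepsilon)$ such that, for all finite $n$ and all $T$,
\[
\PP\Big[\max_{t\le T}|\beta^g_t-q\sqrt t|>C\big(1+\sqrt{T/n}\big)\Big]\le\varepsilon .
\]
\item If $n\to\infty$ and $T/n\to\infty$, then $\sqrt{n/T}\,(\beta^g_T-q\sqrt T)$ converges in law to a centred Gaussian variable with the positive variance given in \eqref{eq:var}.
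\end{enumerate}
\end{theorem}

For $d=1$ the boundary is an integer, so the error in (i) does not tend to zero. By (iii), the term $\sqrt{T/n}$ in (ii) cannot be improved either.

\subsubsection*{Outline of the Paper}
In Section \ref{sec:FBM} we introduce a continuous model in which a Brownian path is run on a clock that pauses at the boundary. We solve it explicitly and prove uniqueness by an $L^1$ contraction for clocks. Section \ref{sec:limit} shows that every limit point of the discrete systems solves this model, which gives Theorem \ref{thm:limit}. In Section \ref{sec:sharp} we test the discrete evolution against a potential generated backwards in time from the boundary, and deduce Theorem \ref{thm:sharp}.

Several of the ideas have precedents. Describing an allocation rule by one clock per path is standard for multi-armed bandits \cite{Ma}, and \cite{JWW} uses it for three diffusions of which only the middle one moves. The passage from order preservation and a conserved mean to $L^1$ contraction is the principle of Crandall and Tartar \cite{CT}. Detecting a boundary with a test function whose pole is close to it, and then improving an a priori bound, is the strategy of Jerison, Levine and Sheffield for internal DLA \cite{JLS}.

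\section{Frozen Brownian Motion}\label{sec:FBM}

Let $W$ be a Brownian motion in $\R^d$, started at $0$, with generator $L=\Delta/(2d)$. For $g\in G$ and $r\in[0,\infty]$ let
\[
H^g(r)=\inf\{s\ge0:g(W_s)>r\},\qquad H(r)=\min_{g\in G}H^g(r).
\]
For finite $r$ we have $g(W_{H^g(r)})=r$, so $H^g$ is strictly increasing.

\begin{definition}\label{def:FBM}
A \emph{frozen Brownian motion} consists of continuous processes $K^g$, defined on the same probability space as $W$, and deterministic nondecreasing functions $\gamma^g:[0,\infty)\to[0,\infty]$, for $g\in G$, with the following properties.
\begin{enumerate}[(i)]
\item Each $K^g$, and the \emph{clock} $\tau_t=t-\sum_gK^g_t$, starts at $0$ and is nondecreasing.
\item $\E K^g_t=at$ for all $t$.
\item For almost every $t$, almost surely, $\tau_t\le H^g(\gamma^g(t))$, with equality on $\{\dot K^g_t>0\}$.
\end{enumerate}
\end{definition}

One should think of $K^g_t$ as the time spent frozen at the boundary $\gamma^g$. By (i), all these processes are $1$-Lipschitz. No adaptedness is required.

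We write $b(t)=q\sqrt t$, and $\mu^*_t,\nu^*_t$ for the images of $\mu^*,\nu^*$ under $x\mapsto\sqrt t\,x$.

\begin{theorem}\label{thm:FBM}
A frozen Brownian motion exists. Every frozen Brownian motion has $\gamma^g(t)=b(t)$ for $t>0$, and its clock is
\[
\sigma_t=\inf_{0\le s\le t}\big(H(b(s))+t-s\big).
\]
Moreover $W_{\sigma_t}\sim\mu^*_t$, and for $\varphi\in C^{1,2}$ and $0<S<T$,
\begin{equation}\label{eq:ito}
\la\mu^*_T,\varphi(T)\ra-\la\mu^*_S,\varphi(S)\ra=\int_S^T\big(\la\mu^*_t,\partial_t\varphi\ra+\la\nu^*_t,L\varphi\ra\big)\di t .
\end{equation}
\end{theorem}

We prove the theorem in the next three subsections.

\subsection{A Self-Similar Solution}
For $p>0$ let $\sigma_t=\inf_{s\le t}(H(p\sqrt s)+t-s)$. For $t'>t$,
\[
\sigma_{t'}=\min\Big\{\sigma_t+t'-t,\ \inf_{t<s\le t'}\big(H(p\sqrt s)+t'-s\big)\Big\},
\]
and the second entry is at least $H(p\sqrt t)\ge\sigma_t$. Hence $\sigma$ is nondecreasing and $1$-Lipschitz, and it has right derivative $1$ whenever $\sigma_t<H(p\sqrt t)$.

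By Brownian scaling, $J_t=t-\sigma_t$ has mean $A(p)t$, where
\[
A(p)=\E\sup_{s\le1}\big(s-p^2H(\sqrt s)\big).
\]
The supremum lies in $[0,1]$ and is continuous in $p$. It tends to $1$ as $p\to0$ and to $0$ as $p\to\infty$. We may therefore choose $p$ with $A(p)=\alpha$.

Put $\mathrm dJ^g_t=\ind\{g(W_{\sigma_t})>0\}\di J_t$. Then $\sum_gJ^g=J$, and $\E J^g_t=at$ by symmetry. Thus the processes $J^g$ and the boundary $p\sqrt t$ satisfy Definition \ref{def:FBM}.

\subsection{The Law of the Solution}
Each $\sigma_t$ is a stopping time, so $X_t=W_{\sigma_t}$ is a continuous martingale with $\la X^i,X^j\ra=\delta_{ij}\sigma/d$. Let $\dot\sigma$ be the upper right derivative. By scaling, the measures
\[
\mu=\PP[X_t/\sqrt t\in\cdot\,],\qquad \nu=\E[\dot\sigma_t;\,X_t/\sqrt t\in\cdot\,]
\]
do not depend on $t$. They are invariant under orthogonal maps, are carried by $\{|x|\le p\}$, and agree on $\{|x|<p\}$. The mass of $\nu$ is $1-\alpha$. It\^o's formula gives \eqref{eq:ito} with $\mu,\nu$ in place of $\mu^*,\nu^*$. Differentiating at $T=1$, we obtain for smooth functions $\varphi(x)$
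\begin{equation}\label{eq:stat}
\tfrac12\la\mu,x\cdot\nabla\varphi\ra=\la\nu,L\varphi\ra .
\end{equation}

In the open ball, $\nu$ therefore solves $\operatorname{div}(d^{-1}\nabla\nu+x\nu)=0$, and so it has a smooth density. A smooth radial vector field without divergence vanishes, so this density is $cw$ for a constant $c$.

Let $\mu_\partial$ and $\nu_\partial$ be the restrictions to the sphere $\{|x|=p\}$. Integration by parts turns \eqref{eq:stat} into
\[
\frac p2\la\mu_\partial,\partial_r\varphi\ra=\frac c{2d}\int_{|x|=p}w\,\partial_r\varphi+\la\nu_\partial,L\varphi\ra .
\]
The choice $\varphi=(|x|^2-p^2)^2$ gives $\nu_\partial=0$. Hence $cw$ has mass $1-\alpha$ on the ball, and $\mu_\partial$ is uniform with mass $\alpha$. The choice $\varphi=|x|^2$ now gives
\[
\alpha\,p\,d\int_0^pr^{d-1}e^{-dr^2/2}\di r=(1-\alpha)\,p^{d-1}e^{-dp^2/2},
\]
which is \eqref{eq:q}. Thus $p=q$, $\mu=\mu^*$ and $\nu=\nu^*$.

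\subsection{The Contraction Argument}
Let $(K^g,\gamma^g)$ be any frozen Brownian motion, with clock $\tau$. Construct $\sigma$ and $J^g$ from the same $W$. For almost every $t$ we have $\E\dot K^g_t=\E\dot J^g_t=a$ and
\begin{equation}\label{eq:contr}
\frac{\mathrm d}{\mathrm dt}\,\E(\sigma_t-\tau_t)^+=\sum_{g\in G}\E\big[\ind_{\sigma_t>\tau_t}(\dot K^g_t-\dot J^g_t)\big].
\end{equation}
We claim that each term on the right is nonpositive.
\begin{itemize}
\item Suppose $\gamma^g(t)\ge b(t)$. On $\{\dot K^g_t>0\}$ we have $\tau_t=H^g(\gamma^g(t))\ge H^g(b(t))\ge\sigma_t$. Hence $\dot K^g_t$ contributes nothing.
\item Suppose $\gamma^g(t)<b(t)$. On $\{\dot J^g_t>0\}$ we have $\sigma_t=H^g(b(t))>H^g(\gamma^g(t))\ge\tau_t$. Hence $\dot J^g_t$ contributes its full mean $a$, while $\dot K^g_t$ contributes at most $a$.
\end{itemize}
It follows that $\sigma\le\tau$. The two clocks have the same mean, so $\sigma=\tau$.

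The events $\{\dot J^g_t>0\}$ and $\{\dot K^g_t>0\}$ have positive probability. On the first, $\gamma^g(t)<b(t)$ would force $\sigma_t>\tau_t$. On the second, $\gamma^g(t)>b(t)$ would force $\tau_t>\sigma_t$. So $\gamma^g=b$ almost everywhere, and by monotonicity on all of $(0,\infty)$. This completes the proof of Theorem \ref{thm:FBM}.

\section{Frozen Brownian Motion as a Limit of Frozen Random Walks}\label{sec:limit}

\subsection{Discrete Clocks}
Frozen mass does not move, so each $\beta^g_t$ is nondecreasing in $t$. Free mass lies in $\{g\le\beta^g_t\}$, so by induction $\mu_{t+1}$ is carried by $\{g\le\beta_t^g+1\}$. In particular,
\begin{equation}\label{eq:support}
0\le\beta^g_t\le\beta^g_{t+1}\le\beta^g_t+1,\qquad \mu_t(g>\beta^g_t+1)=0 .
\end{equation}

For finite $n$, give each particle an independent simple random walk, and let it use the next unused step whenever it is free. Having fixed the outcome, we regard the set of particles, with the uniform measure $\pi$, as a probability space.

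For $n=\infty$, follow one particle driven by a simple random walk. If it is at $x$ at time $t$, declare it frozen of type $g$ with probability $f^g_t(x)/\mu_t(x)$, and free otherwise. Its position then has law $\mu_t$. This randomisation at the boundary is of the same kind as in the discrete Root and Rost embeddings of \cite[Section 3.1]{CG}. In this case $\pi$ denotes the underlying probability measure.

In both cases we obtain a \emph{population}: a probability space with measure $\pi$, carrying a path $S$ and disjoint events $F^g_t$, $g\in G$, on which the particle is frozen at time $t$. Put
\[
K^g_t=\sum_{s<t}\ind_{F^g_s},\qquad \tau_t=t-\sum_gK^g_t .
\]
Then $S_{\tau_t}$ has law $\mu_t$ under $\pi$, and
\begin{equation}\label{eq:discrete}
\E_\pi K^g_t=a_nt,\qquad g(S_j)\le\beta^g_t\ \text{ for }j<\tau_t,\qquad g(S_{\tau_t})\ge\beta^g_t\ \text{ on }F^g_t .
\end{equation}
The middle inequality holds because the particle was free when it left $S_j$.

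\subsection{Passing to the Limit}
Interpolate $S$, $K^g$ and $\tau$ linearly, and define
\[
S^N_t=\frac{S_{Nt}}{\sqrt N},\qquad K^{g,N}_t=\frac{K^g_{Nt}}N,\qquad \tau^N_t=\frac{\tau_{Nt}}N,\qquad \beta^{g,N}(t)=\frac{\beta^g_{\lfloor Nt\rfloor}}{\sqrt N}.
\]

\begin{proposition}\label{prp:limit}
Consider a sequence of populations, indexed by $N\to\infty$, whose quotas tend to $a$ and for which the law of $S^N$ converges to that of $W$. Then $(S^N,\tau^N)$ converges in law to $(W,\sigma)$, and $\beta^{g,N}\to b$ locally uniformly.
\end{proposition}

\begin{proof}
The processes $K^{g,N}$ are $1$-Lipschitz and the functions $\beta^{g,N}$ are monotone. By the theorems of Prokhorov and Helly, every subsequence has a further subsequence along which $(S^N,(K^{g,N})_g)$ converges in law to some $(W,(K^g)_g)$ and $\beta^{g,N}$ converges pointwise to some $\gamma^g$ with values in $[0,\infty]$. By Skorokhod's representation we may assume that the paths converge almost surely, locally uniformly.

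Properties (i) and (ii) of Definition \ref{def:FBM} pass to the limit. The middle inequality in \eqref{eq:discrete} gives $g(W_u)\le\gamma^g(t)$ for $u<\tau_t$, that is, $\tau_t\le H^g(\gamma^g(t))$.

Suppose that $K^g_{t'}>K^g_t$ for some $t'>t$. For large $N$ the particle is then frozen of type $g$ at some time in $[\lfloor Nt\rfloor,Nt']$. The last inequality in \eqref{eq:discrete} gives, in the limit, $\max_{u\le\tau_{t'}}g(W_u)\ge\gamma^g(t)$. Letting $t'\downarrow t$, we see that
\[
\max_{u\le\tau_t}g(W_u)\ge\gamma^g(t)\qquad\text{on }\{\dot K^g_t>0\}.
\]
The level $\gamma^g(t)$ is deterministic, so almost surely $g(W)$ first reaches it at the time $H^g(\gamma^g(t))$. This proves (iii).

Theorem \ref{thm:FBM} now identifies $\tau=\sigma$ and $\gamma^g=b$. The convergence of the boundaries is locally uniform because they are monotone and $b$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
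For $n=\infty$, the hypothesis of Proposition \ref{prp:limit} is Donsker's theorem. For finite $n\to\infty$, the law of $S^N$ under $\pi$ is the empirical measure of $n$ independent rescaled walks. Its integral against a bounded continuous function has variance $O(1/n)$, so it converges in probability to the law of $W$. We apply the proposition along almost surely convergent subsequences.

Taking $N=t$ gives the first two assertions. Any limit point of $f^g_t(\sqrt t\,\cdot)$ has mass $a$, is carried by $\{g\ge q\}$ and is dominated by $\mu^*$. It is therefore the restriction of $\mu^*$ to $\{g=q\}$, and the third assertion follows.
\end{proof}

Proposition \ref{prp:limit} applies to arbitrary sequences, so the convergence is uniform over tie-breaking rules.

\begin{remark}
The proposition also shows that the rescaled trajectory of a randomly chosen particle converges in law to $(W_{\sigma_t})_{t\ge0}$. The proofs in this section use the step distribution only through Donsker's theorem, so Theorem \ref{thm:limit} holds for any centred step distribution with covariance $I/d$.
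\end{remark}

\section{A Backward Potential and the Position of the Boundary}\label{sec:sharp}

In this section $C$ denotes constants depending only on $d$ and $\alpha$. We fix $g\in G$, write $g'$ for a generic element of $G$, and put $\Gamma=\partial B\cap\{g=q\}$. Thus $\Gamma$ is the whole sphere for the radial rule. For the two-sided rule we assume by symmetry that $\Gamma=\{q\}$. Let
\[
\delta_t=\beta^g_t-b(t),\qquad D_T=2+\max_{t\le T,\ g'\in G}|\beta^{g'}_t-b(t)| .
\]

We shall construct a function $\varphi$ which solves the backward heat equation inside the boundary $b$, and whose time derivative has zero normal derivative on $b$. When the dynamics are tested against $\varphi$, past displacements of the boundary enter only at second order, while the present displacement enters at first order.

\subsection{The Backward Potential}
Let $p_\theta(x,x')$ be the Neumann heat kernel of $L-\frac12x\cdot\nabla$ on $B$, with respect to its reversible measure $w(x)\di x$. Let $h(\theta,x)$ be the average of $p_\theta(x,x')$ over $x'\in\Gamma$. Then $h>0$ and $\int_Bhw=1$.

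We use three standard facts about this smooth, uniformly elliptic operator on a ball.
\begin{itemize}
\item For $\theta\le1$ we have $p_\theta(x,x')\le C\theta^{-d/2}e^{-|x-x'|^2/(C\theta)}$; see \cite{GS}.
\item As $\theta\to\infty$, the kernel converges to a constant, uniformly and exponentially fast, by the spectral gap.
\item For a solution $u$ of the Neumann problem and $\rho\le1$, the derivative $\partial_\theta^iD^ju(\theta,x)$ is bounded by $C_{ij}\rho^{-2i-j}$ times the supremum of $|u|$ over $(\theta-\rho^2,\theta]\times\{x'\in B:|x'-x|<\rho\}$; see \cite[Chapter IV]{LSU}.
\end{itemize}
Integrate the first bound over $\Gamma$ and apply the third with $\rho=\sqrt\theta/2$. For $2i+j\le3$ this gives
\begin{equation}\label{eq:h1}
|\partial_\theta^iD^jh|\le C\theta^{-(1+2i+j)/2}e^{-\operatorname{dist}(x,\Gamma)^2/(C\theta)},\qquad\theta\le1 .
\end{equation}
The second and third facts give a constant $\lambda>0$ such that, for $1\le2i+j\le3$,
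\begin{equation}\label{eq:h2}
h\le C,\qquad|\partial_\theta^iD^jh|\le Ce^{-\lambda\theta},\qquad\theta\ge\tfrac12 .
\end{equation}

For $0<t<U$ and $|x|\le b(t)$ define
\[
\psi(t,x)=U^{-1/2}h\big(\log(U/t),\,x/\sqrt t\big),\qquad \varphi(t,x)=\varphi^U(t,x)=\int_t^U\psi(v,x)\di v .
\]
Then $\partial_t\psi+L\psi=0$, and $\partial_r\psi=0$ on $\{|x|=b(t)\}$. Since $|x|\le b(t)<b(U)$, the function $\psi(v,x)$ and its derivatives tend to zero as $v\uparrow U$. Hence
\begin{equation}\label{eq:caloric}
L\varphi=\psi=-\partial_t\varphi\qquad\text{for }|x|\le b(t).
\end{equation}

Outside this ball we extend $\psi$ as a constant along each ray. We extend $\varphi$ so that $L\varphi=\psi$ everywhere, by requiring
\begin{equation}\label{eq:ode}
\partial_r\varphi(t,r)=2d\,r^{1-d}\int_0^r\psi(t,\rho)\rho^{d-1}\di\rho
\qquad\text{or}\qquad
\varphi'(t,x)=\varphi'(t,0)+2\int_0^x\psi(t,\rho)\di\rho
\end{equation}
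for the radial and the two-sided rule, respectively. By the Neumann condition, the extended $\psi$ is $C^1$ in $(t,x)$ and $C^{1,1}$ in $x$. We write $\psi^{g'}(t)$ for its value on $\{g'=b(t)\}$, and $\kappa$ for the value of $\partial_r\varphi(t,\cdot)$ on $\{g=b(t)\}$.

\begin{lemma}\label{lem:phi}
Write $s=U-t$, $z=(|x|-b(t))^+$ and $\omega(t)=s^{-3/2}+U^{-1/2}t^{-1}(t/U)^\lambda$.
\begin{enumerate}[(i)]
\item $|D^2\psi|+|\partial_t\psi|+|(P-I)\varphi-\psi|\le C\omega(t)$ and $|\partial_t\varphi+\psi|\le Cz^2\omega(t)$.
\item $\psi+|D^2\varphi|\le Cs^{-1/2}$ and $|\nabla\varphi|+s|\partial_U\nabla\varphi|\le C(1+z/\sqrt s)$.
\item As $s/t\to0$, the slope $\kappa$ tends to $\kappa_0=2d\,e^{dq^2/2}/|\Gamma|$. Here $|\Gamma|$ is the surface measure, or the number of points if $d=1$.
\item There is $c_0\in(0,1)$ such that the following holds when $\ell:=\sqrt s\le c_0\sqrt t$. We have $\kappa\ge\kappa_0/2$, and for $|x|\le b(t)+\ell$ and $y=b(t)-g(x)$,
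\begin{align*}
0\le\varphi(t,x)&\le C\ell e^{-y^2/(C\ell^2)}&&\text{if }g(x)\ge0,\\
\varphi(t,x)&\ge\ell/C&&\text{if }|y|\le c_0\ell,\\
|\varphi(t,x)|&\le C\ell^2/\sqrt t&&\text{if }g(x)<0 .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge U/2$ we have $\log(U/t)\asymp s/U$ and use \eqref{eq:h1}. For $t\le U/2$ we have $s\asymp U$ and use \eqref{eq:h2}. For $|x|\le b(t)$ and $y=b(t)-g(x)$ this gives
\begin{equation}\label{eq:gauss}
\psi+s|\partial_U\psi|\le Cs^{-1/2}e^{-y^2/(Cs)},\qquad|D^2\psi|+|\partial_t\psi|\le C\omega(t).
\end{equation}
Outside the ball, the Neumann condition shows that $\partial_t\psi$ equals its value at the boundary. So the second bound holds everywhere.

(i) For the radial rule, put $m(x)=2d\int_0^1\rho^{d-1}\psi(t,\rho x)\di\rho$. Then \eqref{eq:ode} gives
\begin{equation}\label{eq:hess}
D^2\varphi=mI+d\,(2\psi-m)\,\frac{xx^\top}{|x|^2}.
\end{equation}
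The function $2\psi-m$ and its gradient vanish at the origin, and its second derivatives are $O(\omega(t))$. Hence $|D^4\varphi|\le C\omega(t)$. For the two-sided rule this is immediate from $\varphi''=2\psi$. Taylor's formula now bounds $(P-I)\varphi-L\varphi$.

The function $\partial_t\varphi+\psi$ is $C^1$ in $x$, and it vanishes in the ball by \eqref{eq:caloric}. Outside the ball it satisfies $L(\partial_t\varphi+\psi)=\partial_t\psi$. Integrating twice along a ray gives the last bound in (i).

(ii) The first bound follows from \eqref{eq:gauss} and \eqref{eq:hess}. The second follows by inserting \eqref{eq:gauss} in \eqref{eq:ode}. For the two-sided rule we also need to control $\varphi'(t,0)=\int_t^U\psi'(v,0)\di v$. By \eqref{eq:h1} and \eqref{eq:h2},
\[
|\psi'(v,0)|+U|\partial_U\psi'(v,0)|\le C(Uv)^{-1/2}.
\]
Therefore $|\varphi'(t,0)|+U|\partial_U\varphi'(t,0)|\le Cs/U$.

(iii) As $\theta\to0$, the probability density $hw$ concentrates on $\Gamma$, so $\int_Bh\to e^{dq^2/2}$. The claim follows from \eqref{eq:ode} and the bound on $\varphi'(t,0)$.

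(iv) The bound on $\kappa$ follows from (iii). In the ball, integrate \eqref{eq:gauss} over $v\in[t,U]$ and use $b(v)\ge b(t)$. This gives the first line there. For $-\ell\le y<0$ it follows from (ii) and $\partial_r\varphi>0$.

By (ii), if $c_0$ is small then $\partial_r\varphi\ge\kappa_0/4$ for $|y|\le2c_0\ell$. Since $\varphi\ge0$ at $y=2c_0\ell$, the second line follows.

The third line concerns only the two-sided rule. For $-b(t)\le x\le0$ and $v\ge t$, the Gaussian factor in \eqref{eq:h1} gives $\psi(v,x)\le CU^{-1/2}$ and $|\psi'(v,x)|\le C/U$. Hence $\varphi\le C\ell^2/\sqrt U$ and $|\varphi'|\le C\ell^2/U$ on this interval. Moreover $|\varphi''|\le CU^{-1/2}$ on $(-\infty,0]$, and Taylor's formula at $-b(t)$ completes the proof.
\end{proof}

\subsection{The Noise}
Fix a Lipschitz function $\zeta:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For finite $n$, let $X^i_t$ be the position of particle $i$. For integers $U\ge2$ and $1\le t\le U-2$ put
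\[
\xi^U_{t,i}=\ind\{i\text{ is free at time }t\}\ \zeta\Big(\frac{|X^i_t|-b(t)}{\sqrt{U-t}}\Big)\Big(\varphi^U(t+1,X^i_{t+1})-P\varphi^U(t+1,X^i_t)\Big),
\]
and put $\xi^U_{t,i}=0$ for $t>U-2$. These are martingale differences when the pairs $(t,i)$ are ordered lexicographically. Define
\[
M^U_T=\frac1n\sum_{t=1}^{T-1}\sum_{i=1}^n\xi^U_{t,i},\qquad Z_N=\max_{U\le2N}\ \max_T|M^U_T| .
\]
For the two-sided rule, the maximum defining $Z_N$ is also taken over both choices of $g$. For $n=\infty$ we set $M=Z=0$.

\begin{lemma}\label{lem:noise}
We have $|\xi^U_{t,i}|\le C$ and $\|Z_N\|_{L^4}\le C\sqrt{N/n}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:phi}(ii) and the cutoff show that $|\xi^U_{t,i}|\le C$. They also show that the derivative of $\xi^U_{t,i}$ in the real parameter $U\ge t+2$ is at most $C/(U-t)$ in absolute value. For integers $U<U'$ it follows that
\[
\sum_t|\xi^{U'}_{t,i}-\xi^U_{t,i}|^2\le C(U'-U)+C\sum_{t\le U-2}\min\Big(1,\frac{U'-U}{U-t}\Big)^2\le C(U'-U).
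\]
By the Burkholder--Davis--Gundy inequality,
\[
\Big\|\max_T|M^{U'}_T-M^U_T|\Big\|_{L^4}\le C\sqrt{(U'-U)/n}.
\]
Since $M^2\equiv0$, dyadic chaining in $U$ bounds $\|Z_N\|_{L^4}$ by $C\sum_{j\ge0}2^{j/4}(2^{-j}N/n)^{1/2}$.
\end{proof}

\subsection{The Main Estimate}

\begin{lemma}\label{lem:main}
Let $T,R,D$ be positive integers with $R\ge1/c_0$ and $R^2D\le c_0\sqrt T$. Put $U=T+(RD)^2$, and let $\kappa$ be the slope of $\varphi^U$ at time $T$. On the event $\{D_T\le D\}$,
\[
|a\kappa\,\delta_T-M^U_T|\le C\Big(1+\frac{\sqrt T}n+\frac{D+Z_T}R+\frac{R^4D^2}{\sqrt T}\Big).
\]
\end{lemma}

\begin{proof}
For an integer $\ell$ with $D\le\ell\le c_0\sqrt T$, write $\varphi_\ell=\varphi^{T+\ell^2}$. Let $\kappa_\ell$ be its slope at time $T$, and put $\Lambda_\ell=\la\nu_T,\varphi_\ell(T)\ra$. We first show that
\begin{equation}\label{eq:key}
\big|a\kappa_\ell\delta_T+\Lambda_\ell-M^{T+\ell^2}_T\big|\le C\Big(1+\frac{\sqrt T}n+\frac{D^2}\ell+\frac{\ell^2}{\sqrt T}\Big).
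\end{equation}
We then remove the term $\Lambda_\ell$ by comparing two values of $\ell$.

\emph{Step 1: the evolution.} Write $\varphi=\varphi_\ell$ and $M=M^{T+\ell^2}$, and let $1\le t<T$. By \eqref{eq:support}, the measure $\mu_t$ is carried by $\{|x|\le b(t)+D\}$. So the cutoff $\zeta$ equals $1$, and
\[
\la\mu_{t+1},\varphi(t+1)\ra-\la\mu_t,\varphi(t)\ra=\la\mu_t,\varphi(t+1)-\varphi(t)\ra+\la\nu_t,(P-I)\varphi(t+1)\ra+M_{t+1}-M_t .
\]
Let $\bar\psi=\int_t^{t+1}\psi(v,\cdot)\di v$. The function $\omega$ varies by a bounded factor on $[t,t+1]$. By Lemma \ref{lem:phi}(i), on the support of $\mu_t$ we have
\[
\varphi(t+1)-\varphi(t)=-\bar\psi+O(D^2\omega(t)),\qquad (P-I)\varphi(t+1)=\bar\psi+O(\omega(t)).
\]
Thus the contributions of the free mass cancel, up to an error $O(D^2\omega(t))$.

The measure $f^{g'}_t$ is carried by $\{|g'-b(t)|\le D\}$. On this set, the Neumann condition and the bound on $D^2\psi$ give $\psi(v,x)=\psi^{g'}(v)+O(D^2\omega(t))$ for $v\in[t,t+1]$. Since $\sum_{t=1}^{T-1}\omega(t)\le C/\ell$, summation yields
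\[
\la\mu_T,\varphi(T)\ra-\la\mu_1,\varphi(1)\ra=-a_n\sum_{g'}\int_1^T\psi^{g'}(v)\di v+M_T+O(D^2/\ell).
\]

By \eqref{eq:ito} and \eqref{eq:caloric}, the same identity holds exactly for $\mu^*$, with $a$ in place of $a_n$ and without the last two terms. Lemma \ref{lem:phi}(ii) gives $\int_1^T\psi^{g'}\le C\sqrt T$ and $|\la\mu_1-\mu^*_1,\varphi(1)\ra|\le C$. Subtracting the two identities, we obtain
\begin{equation}\label{eq:step1}
\la\mu_T-\mu^*_T,\varphi(T)\ra=M_T+O\big(1+\sqrt T/n+D^2/\ell\big).
\end{equation}

\emph{Step 2: the terminal time.} Let $\varphi_b\le C\ell$ be the value of $\varphi(T)$ on $\{g=b(T)\}$. The measure $f^g_T$ is carried by $\{\beta^g_T\le g\le\beta^g_T+1\}$, and $|D^2\varphi(T)|\le C/\ell$. Hence
\[
\la f^g_T,\varphi(T)\ra=a\varphi_b+a\kappa_\ell\delta_T+O(1+\ell/n+D^2/\ell).
\]
The part of $\mu^*_T$ on $\{g=b(T)\}$ contributes $a\varphi_b$.

Under $\nu^*_T$ the function $g$ has density at most $C/\sqrt T$, so Lemma \ref{lem:phi}(iv) gives $\la\nu^*_T,\varphi(T)\ra=O(\ell^2/\sqrt T)$. For the two-sided rule, the same lemma shows that the frozen parts of $\mu_T$ and $\mu^*_T$ on the opposite side contribute $O(\ell^2/\sqrt T)$. Inserting these estimates in \eqref{eq:step1} proves \eqref{eq:key}.

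\emph{Step 3: the free mass.} Take $\ell=RD$ and $\ell'=R^2D$. On the support of $\nu_T$ we claim that
\begin{equation}\label{eq:twoscale}
-\frac{C\ell^2}{\sqrt T}\le\varphi_\ell(T)\le\frac CR\,\varphi_{\ell'}(T)+\frac{CD}R+\frac{C\ell'^2}{\sqrt T}.
\end{equation}
The lower bound is contained in Lemma \ref{lem:phi}(iv). For the upper bound, note that $y=b(T)-g(x)\ge-D\ge-c_0\ell'$. The same lemma then covers all three cases.
\begin{itemize}
\item If $|y|\le c_0\ell'$, then $\varphi_\ell\le C\ell\le(C/R)\varphi_{\ell'}$.
\item If $y>c_0\ell'$ and $g(x)\ge0$, then $\varphi_{\ell'}\ge0$ and $\varphi_\ell\le C\ell e^{-R^2/C}\le CD/R$.
\item If $g(x)<0$, then both functions are $O(\ell'^2/\sqrt T)$.
\end{itemize}

Applying \eqref{eq:key} with $\ell'$ gives $\Lambda_{\ell'}\le C(D+Z_T+\sqrt T/n+\ell'^2/\sqrt T)$. Integrating \eqref{eq:twoscale} against $\nu_T$, we conclude that
\[
|\Lambda_\ell|\le C\Big(\frac{D+Z_T}R+\frac{\sqrt T}n+\frac{R^4D^2}{\sqrt T}\Big).
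\]
Together with \eqref{eq:key} for $\ell=RD$, this proves the lemma.
\end{proof}

\subsection{Bounds and Fluctuations for the Boundary}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i) and (ii)]
Apply Lemma \ref{lem:main} with $D=\lceil D_T\rceil$, to each $g\in G$. Choose first $R$ large and then $\varepsilon_0>0$ small, both depending only on $d$ and $\alpha$. For $T\le N$ we obtain
\[
D_T\le\varepsilon_0\sqrt T\quad\Longrightarrow\quad\max_{g}|\beta^g_T-b(T)|\le\tfrac12D_T+C\big(1+\sqrt N/n+Z_N\big).
\]
If in addition $D_T>D_{T-1}$, then the left-hand side of the last inequality equals $D_T-2$. In that case
\[
D_T\le Y_N:=C_1\big(1+\sqrt N/n+Z_N\big),
\]
where $C_1=C_1(d,\alpha)$.

By \eqref{eq:support} we always have $D_T\le D_{T-1}+1+q$. Induction on $T$ therefore shows, for any $T_1$, that
\begin{equation}\label{eq:boot}
\max(D_{T_1},Y_N)+1+q\le\varepsilon_0\sqrt{T_1}\quad\Longrightarrow\quad D_N\le\max(D_{T_1},Y_N).
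\end{equation}
For $N\le T_1$ this is trivial.

If $n=\infty$, then $Y_N=C_1$, and $D_{T_1}=o(\sqrt{T_1})$ by Proposition \ref{prp:limit}. So a single value of $T_1$ satisfies the hypothesis of \eqref{eq:boot} for all $N$. This proves (i).

For finite $n$, put $\eta=1+\sqrt{N/n}$ and $T_1=\lceil A\eta^2\rceil$, where $A$ is a large constant. By Lemma \ref{lem:noise}, $Y_N\le C_\varepsilon\eta$ with probability at least $1-\varepsilon/2$. By the proof of Theorem \ref{thm:limit}, $D_{T_1}/\sqrt{T_1}\to0$ in probability as $n,T_1\to\infty$. Hence there are $A$ and $n_0$, depending on $\varepsilon$, such that the hypothesis of \eqref{eq:boot} holds with probability at least $1-\varepsilon$ for all $n\ge n_0$ and all $N$. On this event $D_N\le\varepsilon_0\sqrt{T_1}$, which is at most a constant times $\eta$.

For $n<n_0$ we use $a_n\,\E(\beta^g_N)^2\le\E\la\mu_N,|x|^2\ra\le N$, together with $a_n\ge a/2$ and the monotonicity of $\beta^g$. Since $\sqrt N\le\sqrt{n_0}\,\eta$, this completes the proof of (ii).
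\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Now let $\eta=\sqrt{T/n}\to\infty$, and fix $\varepsilon>0$. By (ii) there is a deterministic integer $D=O(\eta)$ with $\PP[D_T\le D]\ge1-\varepsilon$. Take $R=\lceil n^{1/10}\rceil$ and $U=T+(RD)^2$. Then
\[
R^2D=o(\sqrt T),\qquad R^4D^2/\sqrt T=o(\eta),\qquad U/T\to1,\qquad\kappa\to\kappa_0 .
\]
By Lemmas \ref{lem:noise} and \ref{lem:main}, on $\{D_T\le D\}$ we have
\[
a\kappa\,\delta_T=M^U_T+o_{\PP}(\eta).
\]

The martingale $M^U$, taken one particle at a time, has increments bounded by $C/n=o(\eta)$. For a free particle at $x$, Lemma \ref{lem:phi}(ii) shows that the conditional variance of $\xi^U_{t,i}$ is
\[
\zeta^2\,|\nabla\varphi^U(t+1,x)|^2/d+O\big((U-t)^{-1/2}\big).
\]
Moreover $\nabla\varphi^U(t,x)=\nabla\varphi^1(t/U,x/\sqrt U)$, where $\varphi^1$ is the potential with $U=1$. By Theorem \ref{thm:limit} and bounded convergence, the predictable quadratic variation of $M^U_T/\eta$ converges in probability to
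\[
\frac1d\int_0^1\la\nu^*_t,|\nabla\varphi^1(t,\cdot)|^2\ra\di t .
\]
This number is finite by Lemma \ref{lem:phi}(ii), and positive because $L\varphi^1>0$. The martingale central limit theorem \cite[Chapter 3]{HH} shows that $M^U_T/\eta$ converges in law to a centred Gaussian variable with this variance. Since $\varepsilon$ was arbitrary, $\delta_T/\eta$ converges in law to a centred Gaussian variable with variance
\begin{equation}\label{eq:var}
\frac1{d\,a^2\kappa_0^2}\int_0^1\la\nu^*_t,|\nabla\varphi^1(t,\cdot)|^2\ra\di t .\qedhere
\end{equation}
\end{proof}

\end{document}
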